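# Exponential decay for damped wave systems with mode conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems of damped wave equations on a closed manifold whose speeds may cross conically, as happens in anisotropic elasticity. Assuming that the damping acts on at least one polarization at each crossing, we give a necessary and sufficient condition for exponential decay of the energy. It is weaker than the geometric control condition: an undamped ray prevents decay only if it carries a Lagrangian frame of Jacobi fields which is continuous through the crossings. We then exhibit two differential systems on the torus with the same damping and the same closed undamped rays, exactly one of which is exponentially stable.

## 1. Introduction

Let $M$ be a closed manifold of dimension $n\ge2$ with a smooth positive density. Let $L\in\Psi^2_{cl}(M;\mathbb C^N)$ be self-adjoint and strictly positive, with real symmetric, positive definite principal symbol $\ell$. Let $W\in\Psi^0_{cl}(M;\mathbb C^N)$ be nonnegative, with principal symbol $w$. Solutions of
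$$\partial_t^2u+Lu+2W\partial_tu=0 \tag{1.1}$$
have the energy $E(u,t)=\frac12\langle Lu,u\rangle+\frac12\|\partial_tu\|^2$, whose derivative is $-2\langle W\partial_tu,\partial_tu\rangle$. We call (1.1) *exponentially stable* if there are $C,\beta>0$ such that $E(u,t)\le Ce^{-\beta t}E(u,0)$ for all finite energy solutions and all $t\ge0$.

For a scalar equation with continuous damping, exponential stability means that every ray meets the damping. Sufficiency of this geometric control condition is due to Rauch and Taylor [RT] and, with a boundary, to Bardos, Lebeau and Rauch [BLR]. Necessity goes back to Ralston [Ra]. For systems one must also follow a polarization along each ray. This was done by Burq and Lebeau [BL] for the Lamé system, by Klein [Kl] for matrix damping, and in [DLL, CLW] for coupled waves. For constant coefficients, the corresponding condition is that of Shizuta and Kawashima [SK].

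In those works on variable coefficients, either the eigenvalues of $\ell$ have constant multiplicity or the principal part is diagonal. Anisotropic media usually have neither property. Two eigenvalues of $\ell$ then meet conically, and a wave passing through the crossing is partly converted into the other mode [Ze, Ha, FG, CdV]. To our knowledge, no criterion for exponential stability has been available in the presence of such conversion. We give one here.

Write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Near a point $\rho\in T^*M\setminus0$ at which $\ell$ has a double eigenvalue, express the corresponding $2\times2$ block in a real orthonormal frame as $\ell_0+\ell_1\sigma_1+\ell_3\sigma_3$. We call the crossing *conical* if, at $\rho$,
$$d\ell_1\wedge d\ell_3\neq0,\qquad \{\ell_0,\ell_1\}^2+\{\ell_0,\ell_3\}^2>\{\ell_1,\ell_3\}^2. \tag{1.2}$$
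This is the hyperbolic case in the classification of Braam and Duistermaat [BD]. The following hypothesis is in force throughout.

**Assumption 1.** If the eigenspace of a multiple eigenvalue of $\ell(\rho)$ meets $\ker w(\rho)$ nontrivially, then the eigenvalue is double, the crossing is conical, and the intersection is a line.

Nothing is required of eigenspaces on which $w$ is positive definite.

A *ray* is a continuous curve $\mathbb R\ni t\mapsto(\rho(t),\mathcal E(t))$, where $\rho(t)\in T^*M\setminus0$ and $\mathcal E(t)\subset\mathbb C^N$ is a line of eigenvectors of $\ell(\rho(t))$. We require that, outside a discrete set of *crossing times*, the eigenvalue $\lambda^2$ is simple and $\dot\rho=H_\lambda$, with $\lambda>0$. The ray is *undamped* if $\mathcal E(t)\subset\ker w(\rho(t))$ for all $t$.

A *Jacobi field* is a vector field $Y(t)\in T_{\rho(t)}T^*M$ which is continuous on $\mathbb R$ and is transported by the linearized flow of $H_\lambda$ between crossing times. We call the ray *coherent* if it has $n$ Jacobi fields whose values span a Lagrangian subspace at every time. A ray without crossing times is always coherent. At a crossing time the linearized flow is singular, and we will see that continuity imposes one linear condition.

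**Assumption 2 (Coherent geometric control).** No undamped ray is coherent.

We also need the unique continuation hypothesis which Keeler and Kleinhenz [KK] showed to be necessary for scalar pseudodifferential damping.

**Assumption 3.** No eigenfunction of $L$ lies in $\ker W$.

**Theorem 1.** *Under Assumption 1, the system (1.1) is exponentially stable if and only if Assumptions 2 and 3 hold.*

The mechanism is an uncertainty principle. To pass a crossing without feeding the damped mode, a wave of frequency $1/h$ must lie within distance $o(h^{1/2})$ of a certain hypersurface in phase space. Each crossing along a ray supplies such a hypersurface. The wave can meet all of these demands only if the defining functions Poisson commute along the ray.

Our second result shows that coherence is a real restriction.

**Theorem 2.** *On $\mathbb T^2$, with $N=2$ and $W=\operatorname{diag}(0,1)$, there are differential operators $L_1,L_2$ which satisfy Assumptions 1 and 3 and have the same nonempty family of undamped rays. All these rays are closed. The system (1.1) is exponentially stable for $L_1$ and is not for $L_2$.*

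**Remark 1.1.** Thus geometric control is not necessary for systems, and no condition on the set of undamped rays alone characterizes exponential stability.

**Remark 1.2.** Theorem 1 does not cover crossings at which both polarizations are undamped, where branching waves may interfere. Nor does it cover degenerate or non-hyperbolic crossings with an undamped polarization.

### 1.1. Outline of the article

Section 2 introduces the ideal of symbols on whose zero sets a wave concentrates below the scale $h^{1/2}$. This is a simple substitute for the two-scale measures of [FG]. Section 3 carries the ideal through a crossing, using the normal form of Colin de Verdière [CdV] and Zener's formula [Ze]. In Section 4 we construct waves along a coherent ray. Theorems 1 and 2 are proved in Sections 5 and 6.

## 2. Concentration below the scale $h^{1/2}$

We use the semiclassical calculus of [Zw], with real symbols quantized to self-adjoint operators. Put $A=L^{1/2}\in\Psi^1_{cl}$, with principal symbol $a=\ell^{1/2}$. Away from the zero section of $T^*M$, the operator
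$$P=hD_t+hA$$
is semiclassical on $\mathbb R\times M$, with principal symbol $\tau+a$. A point of $\operatorname{Char}=\{\det(\tau+a)=0\}$ is *simple* if the kernel of $\tau+a$ is a line. We lift rays to $\operatorname{Char}$ by setting $\tau=-\lambda$.

Let $u=u_h$ be bounded in $L^2_{loc}$, where $h\to0$ along a sequence. After extraction, it has a scalar defect measure $\mu$. An estimate holds *near* a point $m$ of phase space if it holds in $L^2$ after applying $\operatorname{Op}(\psi)$, for some cutoff $\psi$ equal to one near $m$.

**Definition 2.1.** A real germ $f$ at $m$ belongs to $I(m)$ if there is a bounded family $u'$ such that $u-u'=o(1)$ and $\operatorname{Op}(f)u'=o(h^{1/2})$ near $m$.

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to one near $0$. For real, compactly supported $f$, set $F=\operatorname{Op}(f)$ and $X^f_\varepsilon=\chi(F/\varepsilon h^{1/2})$. Write $X_\varepsilon^f$ as a Fourier integral of the operators $e^{i\theta F/\varepsilon h^{1/2}}$, which quantize the flow of $H_f$ for times of order $h^{1/2}$. For fixed $\varepsilon$, Egorov's theorem then shows that $X^f_\varepsilon$ is pseudolocal and that
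$$[\operatorname{Op}(g),X^f_\varepsilon]=\frac{h^{1/2}}{i\varepsilon}\operatorname{Op}(\{g,f\})\,\chi'(F/\varepsilon h^{1/2})+O(h). \tag{2.1}$$

**Lemma 2.2.**

(a) *We have $f\in I(m)$ if and only if $(1-X^f_\varepsilon)u=o(1)$ for every $\varepsilon>0$, on a neighborhood of $m$ independent of $\varepsilon$.*

(b) *The set $I(m)$ is an ideal. If $f,g\in I(m)$, then $f$ and $\{f,g\}$ vanish on $\operatorname{supp}\mu$ near $m$.*

*Proof.* Multiplying by a cutoff, we may assume that $u$ and $u'$ are microlocalized near $m$, since the commutators with $F$ are $O(h)$. The spectral theorem gives $\|(1-X^f_\varepsilon)u'\|\le C\|Fu'\|/(\varepsilon h^{1/2})$, which proves one direction of (a). For the other, take $u'=X^f_{\varepsilon(h)}u$ with $\varepsilon(h)\to0$ slowly.

Clearly $I(m)$ is stable under multiplication by smooth functions, and its elements vanish on $\operatorname{supp}\mu$. Let $f,g\in I(m)$ and $G=\operatorname{Op}(g)$, and put $u_\varepsilon=X^f_\varepsilon X^g_\varepsilon u=u+o(1)$. Then $\|Fu_\varepsilon\|\le C\varepsilon h^{1/2}$.

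Since $\chi'$ vanishes near $0$, we have $\chi'(F/\varepsilon h^{1/2})u=o(1)$. So (2.1) gives $\|Gu_\varepsilon\|\le C\varepsilon h^{1/2}+o(h^{1/2})$. Letting $\varepsilon\to0$ slowly, we obtain one family $u'$ which works for both $f$ and $g$. Hence $f+g\in I(m)$.

Finally, for a real cutoff $\varphi$ supported near $m$, the family $v=\operatorname{Op}(\varphi)u'$ satisfies $|\langle[F,G]v,v\rangle|\le2\|Fv\|\|Gv\|=o(h)$. Thus $\int\{f,g\}\varphi^2\,d\mu=0$ for every such $\varphi$. ∎

A *first integral* along an arc of simple points is a real smooth function on $\operatorname{Char}$, defined near the arc and constant on rays.

**Lemma 2.3.** *Suppose that $Pu=o(h)$ near an arc $\gamma$ of a ray consisting of simple points.*

(a) *Near $\gamma$, the measure $\mu$ is carried by $\operatorname{Char}$ and is invariant under the flow.*

(b) *Every function vanishing on $\operatorname{Char}$ lies in $I$ at each point of $\gamma$.*

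(c) *A first integral which lies in $I$ at one point of $\gamma$ does so at all of them.*

*Proof.* The assertions are local along $\gamma$. The usual block diagonalization reduces the system to a scalar equation $P_1v=o(h)$, where $P_1$ is self-adjoint with principal symbol $p=\tau+\lambda$. This gives (a) and (b).

By (b), we may extend a first integral $f$ off $\operatorname{Char}$ so that $H_pf=0$ in a flow box. There $[P_1,F]=O(h^2)$, and hence $[P_1,X^f_\varepsilon]=O(h^{3/2})$. It follows that $P_1(1-X^f_\varepsilon)v=o(h)$, so the defect measures of $(1-X^f_\varepsilon)v$ are flow invariant. Now apply Lemma 2.2(a). ∎

If $H$ is the tangent vector of a lifted ray, then $T\operatorname{Char}=H^\perp$ along the ray. Slicing by $\{dt=0\}$ identifies $H^\perp/\mathbb RH$ with $T_{\rho(t)}T^*M$, compatibly with the symplectic forms and the linearized flows. In this way the Hamilton field $H_f$ of a first integral solves the Jacobi equation along $\gamma$.

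## 3. Passage through a conical crossing

Let $m_*\in\operatorname{Char}$ lie over a conical crossing. We use symplectic coordinates $(s,\nu;y)\in T^*\mathbb R\times T^*\mathbb R^n$.

**Proposition 3.1** (Colin de Verdière [CdV]). *Split off the elliptic block of $P$. One can conjugate the remaining $2\times2$ block by a Fourier integral operator, and multiply it on the two sides by an elliptic matrix pseudodifferential operator and its adjoint, so that near $m_*=(0,0;y_*)$ it becomes*
$$\mathcal N=hD_s-s\sigma_3+\mathbf Z+R,\qquad \mathbf Z=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix}.$$
*Here $Z$ is a bounded pseudodifferential operator on $\mathbb R^n$, independent of $s$. Its principal symbol $z(y)$ is real, with $z(y_*)=0$ and $dz(y_*)\ne0$. The operator $R$ is self-adjoint, and its full symbol is flat on $\{z=0\}$.*

In [CdV] the diagonal entries are $\xi_1$ and $x_1$, and we have made a linear symplectic change in these two variables. The hypotheses there are transversality of the crossing and a pair of nonzero real eigenvalues for the linearized Hamilton field of the determinant. For the symbol $\tau+a$ these are exactly (1.2).

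The transformations preserve $\operatorname{supp}\mu$, the ideals $I$, the oriented rays and their Jacobi fields. We keep the notation $u=(u_1,u_2)$ and $\mu$ in the new variables.

Up to terms flat on $\{z=0\}$, the eigenvalues of the principal symbol are
$$\lambda_\pm=\nu\pm\sqrt{s^2+z^2}.$$
The coordinate $s$ increases along rays. The set $\{z=0\}$ is invariant, and $y$ is constant on the rays in it. Exactly two rays pass through $m_*$:
$$\gamma=\{\nu=s,\ y=y_*\},\qquad \gamma'=\{\nu=-s,\ y=y_*\}.$$
Their polarizations are $e_1$ and $e_2$. In the original variables, the polarizations are therefore continuous, and are linearly independent at $m_*$. The two rays play symmetric roles. We write $\gamma_\pm$ and $\gamma'_\pm$ for the halves on which $\pm s>0$.

Along $\gamma_\pm$, the relevant eigenvalue is $\nu-s-z^2/(2s)+O(z^3)$. We identify $H^\perp/\mathbb RH$ with the tangent space at $y_*$. The Jacobi equation then reads $\dot Y=-s^{-1}dz(Y)H_z$, and its solutions are
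$$Y(s)=Y_0-\log|s|\;dz(Y_0)\,H_z. \tag{3.1}$$
So a solution extends continuously through $m_*$ precisely when $dz(Y_0)=0$, and it is then constant.

We will also use the following consequence of the invariance of $\{z=0\}$. Near $\gamma_\pm$ in $\operatorname{Char}$, the function $z$ is a nonvanishing multiple of a first integral. Moreover, modulo multiples of $z$, the first integrals are exactly the functions of $y$.

**Proposition 3.2.** *Suppose that $Pu=o(h)$ near $m_*$ and that $\gamma'_-\cap\operatorname{supp}\mu=\emptyset$. Then the following are equivalent:*

(i) $\gamma'_+\cap\operatorname{supp}\mu=\emptyset$;

(ii) $z\in I$ *along* $\gamma_-$.

*If they hold, then:*

(a) *near $m_*$, $\operatorname{supp}\mu$ is a union of rays $\{\nu=s,\ y=y_0\}$ with $z(y_0)=0$;*

(b) *a function $f(y)$ lies in $I$ along $\gamma_-$ if and only if it lies in $I$ along $\gamma_+$.*

*Proof.* Assume (i) or (ii). We work in $\{|s|<s_0,\ y\in V\}$, where $s_0$ is small and $V$ is a sufficiently small neighborhood of $y_*$. Cutoffs in $\nu$ are harmless by ellipticity, and we omit them.

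Consider a ray in this region with $z\neq0$. Over $|s|\le s_0$, its coordinate $y$ moves by $O(|z|\log(1/|z|))$. It therefore either comes from near $\gamma'_-$, or runs from near $\gamma_-$ to near $\gamma'_+$. By Lemmas 2.2 and 2.3, $\mu$ is carried by $\{z=0\}$.

After shrinking $V$, we also have $\mu=0$ on $\{\nu=-s,\ s<0\}$. In case (i), $\mu=0$ on $\{\nu=-s,\ s>0\}$. In case (ii), $z\in I$ on $\{\nu=s,\ s<0\}$.

*Step 1: the region $|z|\gtrsim h^\delta$ carries no mass.* Fix a small $\delta>0$, and put
$$u^\sharp=\operatorname{Op}(\chi(z/h^\delta))u,\qquad u^\flat=u-u^\sharp.$$
Since $\{z,\chi(z/h^\delta)\}=0$ and $R$ is flat, the cutoff commutes with $\mathcal N$ up to $O(h^{2-C\delta})$. Thus $\mathcal Nu^\flat=o(h)$.

On the microsupport of $u^\flat$, the gap between the eigenvalues is at least $ch^\delta$. Derivatives of order $k$ of the eigenvectors are $O(h^{-k\delta})$. We may therefore diagonalize $\mathcal N$ in the $S_\delta$ calculus, with error $O(h^{2-C\delta})=o(h)$. The components $u_\pm$ of $u^\flat$ satisfy $\Lambda_\pm u_\pm=o(h)$, where $\Lambda_\pm$ is self-adjoint with symbol $\lambda_\pm+O(h^{1-C\delta})$. Their defect measures $\mu_\pm\le C\mu$ are carried by $\{z=0,\ \nu=\mp|s|\}$.

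For test functions $\varphi_1(s)$ and $\varphi_2(y)$, we have
$$H_{\lambda_\pm}(\varphi_1\varphi_2)=\varphi_1'\varphi_2+O(|z|)+O\Big(\frac{|\varphi_1||z|}{\sqrt{s^2+z^2}}\Big).$$
Commuting $\Lambda_\pm$ with $\operatorname{Op}(\varphi_1\varphi_2)$ and using the sharp Gårding inequality gives
$$\Big|\int\varphi_1'\varphi_2\,d\mu_\pm\Big|\le C|\varphi_1(0)|\,\mu_\pm(\{s=0\}).$$
Take $\varphi_1=\kappa g(s/\kappa)$, with $g(0)=0$ and $g'(0)=1$, and let $\kappa\to0$. This shows that $\mu_\pm(\{s=0\})=0$. Hence the projections of $\mu_\pm$ to the variables $(s,y)$ are invariant under translation in $s$.

Now $\mu_-$ vanishes for $s<0$. In case (i), $\mu_+$ vanishes for $s>0$. In case (ii) it vanishes for $s<0$, because $u^\flat=o(1)$ wherever $z\in I$. So $\mu_\pm=0$, and $u^\flat=o(1)$.

*Step 2: reduction to the exact model.* Put $H(s)=-s\sigma_3+\mathbf Z$, and let $U(s,s')$ be the unitary propagator of $ih\partial_s=H(s)$. On the microsupport of $u^\sharp$ we have $R=O(h^\infty)$ and $\mathbf Z=O(h^\delta)$. For real $\varphi\in C_c^\infty(V)$, set
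$$v=\operatorname{Op}(\varphi)u^\sharp=\operatorname{Op}(\varphi)u+o(1).$$
Then
$$(hD_s+H)v=hKu^\sharp+o(h),\qquad K=h^{-1}[\mathbf Z,\operatorname{Op}(\varphi)].$$
The operator $K$ is bounded and off-diagonal, so $[\sigma_3,\sigma_3K]=2K$. Consequently,
$$ih\partial_r\big(U(s,r)\sigma_3Ku^\sharp(r)\big)=2r\,U(s,r)Ku^\sharp(r)+O(h^\delta).$$
Integration by parts shows that the region $|r|\ge\kappa$ contributes $o(1)$ to the Duhamel integral $\int U(s,r)Ku^\sharp(r)\,dr$. The region $|r|<\kappa$ contributes $O(\kappa^{1/2})$. Since $\kappa$ is arbitrary,
$$v(s)=U(s,s')v(s')+o(1) \tag{3.2}$$
locally uniformly in $s,s'$. In particular, $\|v(s)\|$ is constant up to $o(1)$.

*Step 3: the Landau–Zener formula.* By the Dyson series, the upper left entry of $U(s,-s)$ is $g_h(Z^*Z)$. Here $g_h(\zeta^2)$ is the same entry for the scalar parameter problem $ih\partial_s=-s\sigma_3+\zeta\sigma_1$. For fixed $s>0$, we claim that
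$$g_h(\zeta^2)-e^{-\pi\zeta^2/2h}\to0\qquad\text{as }(h,\zeta)\to(0,0). \tag{3.3}$$
It suffices to consider two cases.

- If $\zeta h^{-1/2}$ converges, rescale $s$ by $h^{1/2}$. Then (3.3) is Zener's formula [Ze] for the survival amplitude. The phases at the symmetric endpoints cancel.
- If $|\zeta|h^{-1/2}\to\infty$, pass to the eigenbasis. The gap is $2(s^2+\zeta^2)^{1/2}$, and the basis rotates at rate $|\zeta|/(2(s^2+\zeta^2))$. One integration by parts bounds the transition amplitude by $Ch/\zeta^2$. The eigenvector which is $e_1+o(1)$ at $-s$ is, up to sign, $e_2+o(1)$ at $s$. Hence $g_h(\zeta^2)\to0$.

Fix a compact interval $J\subset(0,s_0)$. The following estimates are in $L^2(J;L^2(\mathbb R^n))$. We have $v_2(-s)=o(1)$, since $\mu$ vanishes on $\{\nu=-s,\ s<0\}$. We also have $Zv_1=O(h^\delta)$. So (3.2) and (3.3) give
$$v_1(s)=Tv_1(-s)+o(1),\qquad T=e^{-\pi Z^*Z/2h}. \tag{3.4}$$

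*Step 4: conclusion.* Since $0\le T\le1$, we have $\|(1-T)f\|^2\le\|f\|^2-\|Tf\|^2$. Together with conservation of the norm and (3.4), this yields
$$v_2(s)=o(1)\iff(1-T)v_1(-s)=o(1).$$
By the spectral theorem, the right side says that $v_1(-s)=v'+o(1)$ for some $v'$ with $Zv'=o(h^{1/2})$. As $Z=\operatorname{Op}(z)+O(h)$, this shows that (i) and (ii) are equivalent.

In either case $v(s)=v(-s)+o(1)$. The reflection $s\mapsto-s$ exchanges $\gamma_-$ and $\gamma_+$ and commutes with $\operatorname{Op}(f(y))$. So (b) follows from Definition 2.1.

Finally, $\|v(s)\|$ is asymptotically constant for every $\varphi$. Hence the projection of $\mu$ to $(s,y)$ is invariant under translation in $s$. Since $\mu$ is carried by $\{z=0\}$ and vanishes on $\{\nu=-s,\ s\ne0\}$, we obtain (a). ∎

## 4. Waves along a coherent ray

**Proposition 4.1.** *If some undamped ray is coherent, then for each $T>0$ there are $u_{h,0}$ with $\|u_{h,0}\|=1$ such that*
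$$\int_0^T\|We^{-itA}u_{h,0}\|^2\,dt\to0.$$

*Proof.* Let $\Lambda(t)$ be the Lagrangian subspace spanned by the Jacobi fields. We may assume that $0$ is not a crossing time. Choose symplectic coordinates $(x,\xi)$ centered at $\rho(0)$ in which $\Lambda(0)=\{\xi=0\}$, and a Fourier integral operator quantizing them. In these coordinates take
$$\psi_h(x)=h^{-n/6}g(x/h^{1/3}),\qquad g\in C_c^\infty,\quad\|g\|=1.$$
If $f(\rho(0))=0$ and $H_f\in\Lambda(0)$, then $f$ lies in the ideal generated by the $\xi_j$ and the $x_jx_k$. Hence $\operatorname{Op}(f)\psi_h=O(h^{2/3})$.

Let $u_{h,0}$ be the normalization of $\operatorname{Op}(e)\psi_h$, where $e$ is a smooth unit eigenvector spanning $\mathcal E(0)$ at $\rho(0)$, cut off nearby. Put $u=e^{-itA}u_{h,0}$, so that $Pu=0$.

For a scalar cutoff $\varphi$, the derivative of $\langle\operatorname{Op}(\varphi)u(t),u(t)\rangle$ is bounded uniformly in $h$. After extraction, the defect measures $\mu_t$ of $u(t)$ therefore exist for all $t$ and are weakly continuous in $t$. We claim that on each crossing-free arc in $t>0$:

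$(*)$ $\mu_t=\delta_{\rho(t)}$, the measure $\mu$ is carried by the lifted ray, and $I$ contains every first integral $f$ which vanishes on the ray and has $H_f\in\Lambda(t)$.

For small $t$, this follows from block diagonalization and Egorov's theorem, because $h^{2/3}=o(h^{1/2})$. By Lemma 2.3 it persists up to the first crossing time.

The crossing is conical by Assumption 1. We use the notation of Section 3, with our ray as $\gamma$. By (3.1), continuity of the Jacobi fields means that $\Lambda$ is constant and contained in $\ker dz$. Since $\Lambda$ is Lagrangian, $H_z\in\Lambda$. So $(*)$ gives $z\in I$ along $\gamma_-$. It then also gives $f\in I$ there for every $f(y)$ with $f(y_*)=0$ and $H_f\in\Lambda$.

Also $\gamma'_-\cap\operatorname{supp}\mu=\emptyset$, so Proposition 3.2 applies. By (a), the only mass near $m_*$ is on $\gamma$. It is constant in $t$ along $\gamma_+$, and it equals one by weak continuity of $\mu_t$.

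By (b), the functions $f(y)$ above, including $z$, lie in $I$ along $\gamma_+$. On $\operatorname{Char}$ they generate every first integral appearing in $(*)$. Hence $(*)$ holds on the next arc. There are finitely many crossing times in $[0,T]$, so the claim follows by induction.

At simple points the wave is polarized in $\mathcal E(t)\subset\ker w(\rho(t))$. Thus $\int_0^T\|Wu\|^2\,dt\to0$. ∎

## 5. Proof of Theorem 1

We first prove the converse of Proposition 4.1.

**Proposition 5.1.** *Suppose that $\lambda_k\to\infty$, $\|v_k\|=1$, $(A-\lambda_k)v_k\to0$ and $Wv_k\to0$. Then some undamped ray is coherent.*

*Proof.* Put $h=1/\lambda_k$ and $u=e^{-i\lambda_kt}v_k$. Then $Pu=o(h)$ and $Wu=o(1)$. By ellipticity of $A$, the measure $\mu$ is nonzero, and $\rho$ ranges over a compact subset of $T^*M\setminus0$ on its support. Since $u=o(1)$ wherever $(\tau+a)^2+w$ is invertible, we have
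$$\ker(\tau+a)\cap\ker w\ne0\quad\text{on }\operatorname{supp}\mu. \tag{5.1}$$

By Assumption 1, every non-simple point $m_*\in\operatorname{supp}\mu$ is conical, and at most one of the two polarizations at $m_*$ lies in $\ker w$. Name the rays so that the polarization of $\gamma'$ does not. By (5.1), $\gamma'_\pm$ miss $\operatorname{supp}\mu$ near $m_*$. Proposition 3.2 then gives $\gamma\subset\operatorname{supp}\mu$, and $z\in I$ along $\gamma_\pm$.

Together with Lemma 2.3, this lets us continue a ray inside $\operatorname{supp}\mu$ in both directions. Its speed is bounded. Its crossing times cannot accumulate, since in each normal form chart $s$ increases along rays and all crossings lie in $\{s=0\}$. We obtain a ray defined on all of $\mathbb R$, and it is undamped by (5.1).

On each crossing-free arc, define
$$\mathcal V(t)=\{H_f:\ f\text{ is a first integral in }I\}\subset T_{\rho(t)}T^*M.$$
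By Lemmas 2.2 and 2.3, this is an isotropic subspace, invariant under the linearized flow.

Near a crossing, $z\in I$, and first integrals are functions of $y$ modulo $z$. So in the coordinates of Section 3,
$$\mathcal V=\{H_f(y_*):\ f(y)\in I\}\ni H_z.$$
By Proposition 3.2(b), this subspace is the same on $\gamma_-$ and on $\gamma_+$.

At a non-crossing time, choose a Lagrangian subspace $\Lambda\supset\mathcal V$ and a basis of it. Transport the basis by the linearized flow. As we approach a crossing, we still have $\Lambda\supset\mathcal V\ni H_z$, and so $\Lambda\subset\ker dz$. By (3.1), the basis vectors extend as constants through the crossing. On the other side, their span is again Lagrangian and contains $\mathcal V$. Repeating this at each crossing, forwards and backwards in time, shows that the ray is coherent. ∎

*Proof of Theorem 1.* Suppose that Assumptions 2 and 3 hold. In the variables $v_\pm=Au\pm i\partial_tu$, equation (1.1) becomes
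$$\partial_tv_\pm=\mp iAv_\pm\mp W(v_+-v_-).$$
This defines a contraction semigroup whose generator $\mathcal G$ has compact resolvent. If it is not exponentially stable, the Gearhart–Prüss theorem [Pr] provides real $\lambda_k$ and unit vectors $V_k=(v_{k,+},v_{k,-})$ with $(\mathcal G+i\lambda_k)V_k\to0$. By symmetry, we may take $\lambda_k\ge0$.

Taking the real part of the inner product with $V_k$ gives $W(v_{k,+}-v_{k,-})\to0$. Hence $(A\mp\lambda_k)v_{k,\pm}\to0$. Since $A$ is strictly positive, $v_{k,-}\to0$. Therefore
$$\|v_{k,+}\|\to1,\qquad (A-\lambda_k)v_{k,+}\to0,\qquad Wv_{k,+}\to0.$$
If $\lambda_k$ has a bounded subsequence, compactness produces an eigenfunction of $L$ in $\ker W$, contrary to Assumption 3. Otherwise Proposition 5.1 contradicts Assumption 2. So (1.1) is exponentially stable.

Conversely, if $Lv=\lambda^2v$ and $Wv=0$ with $v\neq0$, then $e^{i\lambda t}v$ solves (1.1) with constant positive energy. So Assumption 3 is necessary.

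Suppose finally that Assumption 2 fails. Fix $T$, and take $u_{h,0}$ from Proposition 4.1. The function $\tilde u=A^{-1}e^{-itA}u_{h,0}$ has energy one, and it solves (1.1) up to an error which tends to zero in $L^2((0,T)\times M)$. By Duhamel's formula, the exact solution $u$ with the same initial data satisfies $E(u,T)\to1=E(u,0)$. Since $T$ is arbitrary, (1.1) is not exponentially stable. ∎

## 6. A pair of examples on the flat torus

*Proof of Theorem 2.* On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, let $c=1-\frac12\sin x_1$ and
$$L_j=\begin{pmatrix}1-\Delta&\epsilon(B_j+\cos x_1)\\ \epsilon(B_j+\cos x_1)&1-\operatorname{div}c\nabla\end{pmatrix},$$
where
$$B_1=D_2^2+\sin x_2\,D_1^2,\qquad B_2=D_2^2+D_1D_2+\tfrac18\sin^2x_2\,D_1^2.$$
Let $b_j$ be the principal symbol of $B_j$. For small $\epsilon>0$, each $L_j$ is self-adjoint, elliptic and strictly positive.

*Assumption 1.* We have
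$$\ell_0=|\xi|^2\big(1-\tfrac14\sin x_1\big),\qquad \ell_1=\epsilon b_j,\qquad \ell_3=\tfrac14|\xi|^2\sin x_1.$$
The crossing set is $\{\sin x_1=0,\ b_j=0\}$. On it $\xi_1\ne0$, and $d\ell_3$ is a nonzero multiple of $dx_1$.

Where $b_1=0$, either $\partial_{\xi_2}b_1\neq0$ or $\partial_{x_2}b_1\ne0$. Where $b_2=0$, we have $(\partial_{\xi_2}b_2)^2=\xi_1^2(1-\frac12\sin^2x_2)>0$. In both cases $d\ell_1\wedge d\ell_3\neq0$.

Moreover $|\{\ell_0,\ell_3\}|=\frac12|\xi_1||\xi|^2$ on the crossing set, while $\{\ell_1,\ell_3\}=O(\epsilon|\xi|^3)$. So (1.2) holds for small $\epsilon$. The kernel of $w$ is the line $\mathbb Ce_1$, as required.

*Assumption 3.* Suppose that $(u_1,0)$ is an eigenfunction. Then $u_1$ is an eigenfunction of $\Delta$, hence a trigonometric polynomial, and $(B_j+\cos x_1)u_1=0$. The operator $B_j$ preserves the frequency in $x_1$. The highest such frequency of $\cos x_1\cdot u_1$ therefore cannot cancel, so $u_1=0$.

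*The undamped rays.* An undamped ray has polarization $e_1$. This forces $b_j=0$ along it, and then $d\lambda=d|\xi|$ there. So it is a straight line on which $b_j$ vanishes identically. For either $j$, these are precisely the closed lines
$$\xi_2=0,\qquad x_2\in\{0,\pi\}.$$
By homogeneity and time reversal, we may take $\xi=(1,0)$ and $x_1=t$. The crossing times are the multiples of $\pi$. Between them,
$$\lambda=|\xi|+\frac{\epsilon^2b_j^2}{|\xi|^3\sin x_1}+O(b_j^4).$$
Hence $\delta x_1$ and $\delta\xi_1$ are constant along Jacobi fields. The transverse components $(X,\Xi)=(\delta x_2,\delta\xi_2)$ evolve under the Hamiltonian
$$\frac12\Xi^2+\frac{\epsilon^2(db_j)^2}{\sin t},\qquad db_1=\pm X,\quad db_2=\Xi.$$

*The operator $L_2$.* The constant fields $\partial_{x_1}$ and $\partial_{x_2}$ are Jacobi fields, and they span a Lagrangian plane. The undamped rays are coherent, so the system is not exponentially stable.

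*The operator $L_1$.* The equations are $\dot X=\Xi$ and $\dot\Xi=-2\epsilon^2X/\sin t$. Continuity at the crossing times forces $X(0)=X(\pi)=0$. For $0<t<\pi$, it follows that
$$X(t)^2\le\frac{t(\pi-t)}{\pi}\int_0^\pi\dot X^2\le\sin t\int_0^\pi\dot X^2.$$
Integrating by parts, we obtain
$$\int_0^\pi\dot X^2\,dt=2\epsilon^2\int_0^\pi\frac{X^2}{\sin t}\,dt\le2\pi\epsilon^2\int_0^\pi\dot X^2\,dt.$$
If $2\pi\epsilon^2<1$, then $X=\Xi=0$ on $[0,\pi]$. On this interval every Jacobi field thus lies in the symplectic plane spanned by $\partial_{x_1}$ and $\partial_{\xi_1}$. No two of them span a Lagrangian plane, so no undamped ray is coherent. By Theorem 1, the system is exponentially stable. ∎
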